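\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\en{\mathbb N}
\def\U{\mathcal U}
\def\ep{\varepsilon}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\dh{\widehat{\operatorname{d}}}
\def\wk{\operatorname{wk}}
\def\wck{\operatorname{wck}}
\def\pten{\mathbin{\widehat{\otimes}_\pi}}
\def\ip#1#2{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Measures of weak non-compactness]{Measures of weak non-compactness in spaces of operators and of continuous functions}
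\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $1\le p,q\le\infty$ and all measures $\mu,\nu$ for which the two standard measures of weak non-compactness are equivalent in the space of nuclear operators from $L^q(\mu)$ to $L^p(\nu)$. We also show that in $K(H)$ they coincide if $H$ is separable and are not equivalent otherwise, we compute the best constant of equivalence in every $C(K)$ space, and we characterize the separable $C^*$-algebras in which equivalence holds. It fails, for example, in $C[0,1]$, $\ell^\infty$ and $N(c_0)$. This settles Problems 1--4 of Hamhalter and Kalenda.
\end{abstract}

\maketitle

\section{Introduction}

A bounded subset of a Banach space can be called almost weakly compact for two reasons. It may lie near a weakly compact set, which is the point of view of De Blasi \cite{deblasi}. Or its weak$^*$ closure in the bidual may lie near the space, which is the point of view behind the quantitative forms of the Krein and Eberlein--\v{S}mulyan theorems (see \cite{FHMZ,AC}). The two notions differ in some specially constructed spaces \cite{AT,AC}, but they have agreed in the classical spaces where they were computed. We show that they differ in many classical spaces, and in several families of spaces we find exactly where.

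We first fix the notation. Banach spaces are real or complex. For nonempty subsets $A,B$ of a Banach space $Z$ put $\dh(A,B)=\sup_{a\in A}\dist(a,B)$. If $A$ is bounded, let
\begin{align*}
\chi(A)&=\inf\{\dh(A,F)\setsep F\subset Z\text{ finite}\},\\
\omega(A)&=\inf\{\dh(A,W)\setsep W\subset Z\text{ weakly compact}\},\\
\wk(A)&=\dh(\overline{A}^{w^*},Z),\\
\wck(A)&=\sup\{\dist(\operatorname{clust}_{w^*}(z_n),Z)\setsep (z_n)\text{ a sequence in }A\}.
\end{align*}
Here the closure and the set of cluster points are taken in $(Z^{**},w^*)$. One always has $\wck\le\wk\le\omega$ and $\wk\le2\wck$ (see \cite{AC}). Let $\kappa(Z)$ be the least $C\in[0,\infty)$ such that $\omega(A)\le C\wk(A)$ for all bounded $A\subset Z$, and let $\kappa(Z)=\infty$ if there is none. We say that the measures \emph{are equivalent} in $Z$ if $\kappa(Z)<\infty$, and that they \emph{coincide} in $Z$ if $\omega=\wk=\wck$.

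The following two theorems collect the positive results closest to ours.

\begin{thma}[\cite{KKS,HK,HKPP}]
The measures coincide in $L^1(\mu)$, in $c_0(\Gamma)$, and in preduals of von Neumann algebras and of JBW$^*$-triples.
\end{thma}

\begin{thma}[{\cite[Theorem 2.1]{HK}}]\label{T:HK}
Let $1<p,q<\infty$, let $J,\Lambda$ be infinite sets and let $Z=N(\ell^q(\Lambda),\ell^p(J))$ be the space of nuclear operators. Then the measures coincide in $Z$, and $Z$ is reflexive if $p>q$. Moreover, for bounded $A\subset Z$,
\begin{equation}\label{eq:chi}
\chi(A)\le\inf_{C,D}\sup_{T\in A}\norm{T-P_CTQ_D}_N\le2\chi(A),
\end{equation}
where $P_C,Q_D$ are the coordinate projections given by finite sets $C\subset J$, $D\subset\Lambda$.
\end{thma}

Rodr\'{\i}guez \cite{Rod} adapted the proof of Theorem~\ref{T:HK} to projective tensor products of spaces having unconditional decompositions with lower estimates. He deduced, for instance, that $L^r[0,1]\pten L^s[0,1]$ is strongly weakly compactly generated for $1<r,s\le2$. The related weak essential norm of operators between $L^1$ spaces or $C(K)$ spaces is studied in \cite{AN,CCN}.

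Five problems were posed in \cite{HK}. The fifth was solved in \cite{HKPP}, and the other four are as follows. The first is still listed as open in \cite{Kal}, and the second goes back to \cite[Question 11.1]{KKS}.

\begin{problem} Does equivalence of the measures fail in some classical Banach space?\end{problem}
\begin{problem} Does it hold in $C(K)$, at least for $K=[0,1]$ or for countable $K$?\end{problem}
\begin{problem} Does it hold in the space $K(H)$ of compact operators on a Hilbert space?\end{problem}
\begin{problem} Does it hold in every $C^*$-algebra?\end{problem}

Below we extend Theorem~\ref{T:HK} to all pairs of Lebesgue spaces and answer these four problems.

\section{Main results}

Throughout, $p^*$ is the exponent dual to $p$ and measures are arbitrary nonnegative $\sigma$-additive measures. For $1<p<\infty$ we call $L^p(\mu)$ \emph{atomic} if each set of finite positive measure contains an atom. Such a space is isometric to some $\ell^p(J)$. If $L^p(\mu)$ is not atomic, it contains a complemented copy of $L^p[0,1]$, and hence of $\ell^2$ and of $\ell^p(\ell^2)$.

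\begin{thm}\label{T:N}
Let $1\le p,q\le\infty$, let $X=L^q(\mu)$ and $Y=L^p(\nu)$ be infinite-dimensional, and let $Z=N(X,Y)$.
\begin{itemize}
\item[(a)] If $q=1$ or $p=\infty$, the measures are not equivalent in $Z$.
\item[(b)] If $q>1$, $p<\infty$, and either $q=\infty$ or $p=1$, they coincide in $Z$.
\end{itemize}
Suppose now that $1<p,q<\infty$.
\begin{itemize}
\item[(c)] The measures fail to be equivalent in $Z$ if and only if one of the following holds:
\begin{itemize}
\item[(c1)] $X$ is atomic, $Y$ is not, and $2\le q<p$;
\item[(c2)] $Y$ is atomic, $X$ is not, and $q<p\le2$;
\item[(c3)] neither space is atomic, and $q<2$ or $p>2$.
\end{itemize}
\item[(d)] Put $\tilde q=q$ if $X$ is atomic and $\tilde q=\min\{q,2\}$ otherwise. Put $\tilde p=p$ if $Y$ is atomic and $\tilde p=\max\{p,2\}$ otherwise. If $\tilde p\le\tilde q$, then
$$\omega(A)=\inf_{X_0,F}\ \sup_{T\in A}\norm{\pi_F\circ T|_{X_0}}_N\le C_{p,q}\wck(A)$$
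for each bounded $A\subset Z$. Here $X_0\subset X$ runs through closed subspaces of finite codimension, $F\subset Y$ through finite-dimensional subspaces, and $\pi_F:Y\to Y/F$ is the quotient map. The constant may be taken to be $1$ if both spaces are atomic.
\item[(e)] If $\tilde p>\tilde q$ and none of {\rm(c1)--(c3)} holds, the measures coincide in $Z$.
\end{itemize}
In {\rm(a)} and {\rm(b)} the space $L^\infty$ may be replaced by any infinite-dimensional $C_0(\Omega)$, for example by $c_0$.
\end{thm}

Assertion (d) is a quantitative and basis-free relative of \cite[Theorem 3.6]{Rod}. Its constant is not always $1$, by Example~\ref{ex}. The question in \cite{HK} whether the constant $2$ in \eqref{eq:chi} is optimal is answered in Proposition~\ref{P:chi}.

The size of the index sets is irrelevant in Theorem~\ref{T:HK}. For compact operators it decides the matter.

\begin{thm}\label{T:K}
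Let $1<p\le q<\infty$, let $J,\Lambda$ be infinite sets and $Z=K(\ell^p(J),\ell^q(\Lambda))$.
\begin{itemize}
\item[(a)] If both $J$ and $\Lambda$ are countable, the measures coincide in $Z$.
\item[(b)] Otherwise they are not equivalent in $Z$.
\end{itemize}
In particular, they are equivalent in $K(H)$ if and only if $H$ is separable.
\end{thm}

The last two theorems concern Problems 2 and 4. We write $K^{(j)}$ for the $j$-th Cantor--Bendixson derivative of a compact Hausdorff space $K$.

\begin{thm}\label{T:CK}
Let $K$ be an infinite compact Hausdorff space and let $n=\sup\{j\in\en\setsep K^{(j)}\ne\emptyset\}$. Then $\kappa(C(K))=2n$. If $n=\infty$, the measures are not equivalent in any Banach space containing an isomorphic copy of $C(K)$.
\end{thm}

Thus equivalence fails in $C[0,1]$, in $C(K)$ for every countable $K$ of infinite height, in $\ell^\infty$, and in all infinite-dimensional von Neumann algebras.

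\begin{thm}\label{T:C*}
The measures are equivalent in a separable $C^*$-algebra $\mathfrak A$ if and only if there is a finite chain of closed ideals $0=I_0\subset\dots\subset I_n=\mathfrak A$ such that each $I_k/I_{k-1}$ is $*$-isomorphic to a $C^*$-algebra of compact operators. The `only if' part does not require separability.
\end{thm}

\section{Two general estimates}

We shall use three immediate consequences of the definitions.
\begin{itemize}
\item Equivalence of the measures passes to isomorphic spaces and to complemented subspaces. Indeed, if $P$ is a projection of $Z$ onto $Y$ and $A\subset Y$, then $\omega_Y(A)\le\norm P\omega_Z(A)$ and $\wk_Z(A)\le\wk_Y(A)$.
\item If all bounded subsets of a set $C\ni0$ are relatively weakly compact, then $\omega(A)\le\dh(A,C)$.
\item If $W$ is relatively weakly compact, then $\wk(A-W)\le\wk(A)$.
\end{itemize}

The first lemma is a quantitative form of the familiar fact that weakly compact sets are Pe{\l}czy\'nski's (V$^*$)-sets.

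\begin{lemma}\label{L:wck}
Let $A\subset Z$ be bounded, $z_n\in A$, $\varphi_n\in Z^*$ and $c>0$. Suppose that $\Re\varphi_n(z_n)>c$ for all $n$ and $\sum_n\abs{\varphi_n(z)}\le C\norm z$ for all $z\in Z$. Then $\wck(A)\ge c/C$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. The sums $\sum_n\abs{\varphi_n(z_m)}$ are bounded in $m$. By Rosenthal's lemma \cite[Chapter VII]{Die} there is an infinite $M\subset\en$ with $\sum_{n\in M\setminus\{m\}}\abs{\varphi_n(z_m)}<\delta$ for all $m\in M$. The functionals $\psi_k=\sum_{n\in M,n\ge k}\varphi_n$ have norm at most $C$ and are weak$^*$ null. Also $\Re\psi_k(z_m)\ge c-\delta$ for $m\in M$, $m\ge k$. So for any weak$^*$ cluster point $z^{**}$ of $(z_m)_{m\in M}$ and any $z\in Z$,
$$C\norm{z^{**}-z}\ge\limsup_k\Re\ip{z^{**}-z}{\psi_k}\ge c-\delta.\qedhere$$
\end{proof}

The second lemma yields all our counterexamples except that of Theorem~\ref{T:K}(b). It builds a set from $N$ steps, of which a weak$^*$ limit sees at most one, whereas a weakly compact approximation misses all of them.

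Fix a free ultrafilter $\U$ on $\en$ and $N\in\en$. Let $m=(m_1,\dots,m_N)$ run through strictly increasing $N$-tuples in $\en$. Put $m_0=0$ and $I_i=\{l\in\en\setsep m_{i-1}<l\le m_i\}$. We say that $k\in\en^N$ \emph{interlaces} $m$ if $k_i\in I_i$ for all $i$.

\begin{lemma}\label{L:steps}
Let $a,b>0$, and let $y_i(m)\in Z$ and $\psi_i(k,m)\in Z^*$, $i=1,\dots,N$, be bounded families with the following properties.
\begin{itemize}
\item[(i)] $y_i$ depends only on $m_1,\dots,m_i$. For $i\ge2$, $y_i(m)\to0$ weakly as $m_{i-1}\to\infty$, uniformly in the other coordinates.
\item[(ii)] $\psi_i$ depends only on $k_1,\dots,k_i$ and $m_1,\dots,m_{i-1}$, and it weak$^*$ converges to $0$ as $k_i\to\U$ with the other variables fixed.
\item[(iii)] If $k$ interlaces $m$, then $z=\sum_iy_i$ and $\psi=\sum_i\psi_i$ satisfy $\norm\psi\le b$ and $\ip\psi z=a$.
\end{itemize}
Then the set $A$ of all $z(m)$ satisfies $\omega(A)\ge a/b$ and $\wk(A)\le\max_i\wk(A_i)$, where $A_i$ is the set of all $y_i(m)$.
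\end{lemma}

\begin{proof}
Let $W$ be weakly compact and $d>\dh(A,W)$. Choose $g(m)\in W$ with $\norm{z(m)-g(m)}<d$. Write $\operatorname{Lim}$ for the iterated limit $\lim_{k_1}\lim_{m_1}\cdots\lim_{k_N}\lim_{m_N}$ along $\U$. Only interlacing pairs affect it. The iterated weak limit $g_i=\lim_{m_i}\cdots\lim_{m_N}g(m)$ exists in $W$ and depends only on $m_1,\dots,m_{i-1}$. By (ii),
$$\operatorname{Lim}\ip{\psi_i}{g}=\lim_{k_1}\lim_{m_1}\cdots\lim_{k_i}\ip{\psi_i}{g_i}=0 .$$
Hence $a=\operatorname{Lim}\ip\psi{z-g}\le bd$, which gives $\omega(A)\ge a/b$.

A point $z^{**}\in\overline A^{w^*}\setminus A$ is the limit of $z(m)$ along a free ultrafilter on the set of tuples. Let $i$ be the first index such that $m_i\to\infty$ along this ultrafilter. For $j<i$ the term $y_j$ is constant on a member of the ultrafilter. For $j>i$ it tends weakly to $0$, because $m_{j-1}\ge m_i$. So $z^{**}\in Z+\overline{A_i}^{w^*}$.
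\end{proof}

\section{The case of nuclear operators}

If $Y$ has the approximation property, then $N(X,Y)=X^*\pten Y$ isometrically \cite[Corollary 4.8]{Ryan}. We therefore work with $Z=U\pten V$, in which the two factors play symmetric roles. The dual of $Z$ is the space of bounded bilinear forms on $U\times V$. The product of complemented subspaces of $U$ and $V$ is a complemented subspace of $Z$ \cite[Proposition 2.4]{Ryan}.

We begin with the negative results.

\begin{prop}\label{P:c0}
If $U$ is infinite-dimensional and $V$ contains an isomorphic copy of $c_0$, then $\kappa(U\pten V)=\infty$.
\end{prop}

\begin{proof}
Take a sequence $(v_l)$ in $V$ equivalent to the basis of $c_0$, with $\norm{\sum_{l\in I}v_l}\le1$ for finite $I$. Extend its biorthogonal functionals to $v_l^*\in V^*$ with $\norm{v_l^*}\le C$. Their weak$^*$ limit $v^*$ along $\U$ vanishes at every $v_l$.

Given $N$, Dvoretzky's theorem provides unit vectors $u_1^*,\dots,u_N^*\in U^*$ with $\norm{\sum\alpha_iu_i^*}\le2\norm\alpha_2$. Choose $u_i\in B_U$ with $u_i^*(u_i)=\frac12$ and put
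$$y_i=u_i\otimes\sum_{l\in I_i}v_l,\qquad\psi_i=u_i^*\otimes(v^*_{k_i}-v^*).$$
Conditions (i) and (ii) of Lemma~\ref{L:steps} are clear. For interlacing pairs $\ip{\psi_i}{y_j}=\frac12\delta_{ij}$, so (iii) holds with $a=N/2$ and $b=4C\sqrt N$. Hence $\omega(A)\ge\sqrt N/(8C)$ and $\wk(A)\le1$.
\end{proof}

\begin{prop}\label{P:mixed}
If $2<s<\infty$ and $s^*<t\le2$, then $\kappa(\ell^t\pten\ell^s(\ell^2))=\infty$.
\end{prop}

\begin{proof}
Index the unit vectors of the two factors as $e_{j,l}$ and $f_{j,l}$, where $j\ge0$, $l\ge1$ and $j$ numbers the copies of $\ell^2$. Put $\gamma=\frac1t+\frac1s<1$ and
$$y_i=e_{m_{i-1},m_i}\otimes f_{m_{i-1},m_i},\qquad\psi_i=\sum_{l\ge k_i}e^*_{m_{i-1},l}\otimes f^*_{m_{i-1},l}.$$
Consider $L$ pairs $(j,l)$ with distinct first coordinates and scalars $\abs{\alpha_j}\le1$. Averaging over signs $\ep_j$ gives
$$\Bigl\|\sum\alpha_je_{j,l}\otimes f_{j,l}\Bigr\|=\Bigl\|\mathbb E\Bigl(\sum\ep_j\alpha_je_{j,l}\Bigr)\otimes\Bigl(\sum\ep_jf_{j,l}\Bigr)\Bigr\|\le L^\gamma .$$
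Since $\gamma<1$, for $\varphi\in Z^*$ and $\delta>0$ only finitely many $j$ satisfy $\sup_l\abs{\varphi(e_{j,l}\otimes f_{j,l})}>\delta$. This proves (i) of Lemma~\ref{L:steps}.

Let $u_j,v_j$ denote the $j$-th rows of $u\in\ell^t$ and $v\in\ell^s(\ell^2)$. As $t\le2$, we have $\sum_l\abs{u_{j,l}v_{j,l}}\le\norm{u_j}_t\norm{v_j}_2$. This gives $\norm{\psi_i}\le1$ and (ii). By H\"older's inequality it also gives $\norm\psi\le N^{1-\gamma}$. For interlacing pairs $\ip{\psi_i}{y_j}=\delta_{ij}$. So $\omega(A)\ge N^\gamma$ and $\wk(A)\le1$.
\end{proof}

We turn to the positive results. The first is a vector-valued version of \cite[Theorem 7.5]{KKS}, obtained by the usual disjointification.

\begin{prop}\label{P:L1}
If $V$ is reflexive, the measures coincide in $L^1(\mu)\pten V=L^1(\mu;V)$.
\end{prop}

\begin{proof}
Let $0<\delta<c<\omega(A)$. For $\mu(B)<\infty$ and $M>0$, the set of all $g$ with $\norm{g(\cdot)}\le M1_B$ is bounded in the reflexive space $L^2(B;V)$. So it is relatively weakly compact in $L^1(\mu;V)$. Hence there is $f\in A$ with $\int_G\norm f\,d\mu>c$, where $G=\{\norm{f(\cdot)}>M1_B\}$. Note that $\mu(G\cap B)\le\norm f_1/M$.

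Taking $B$ and $M$ large at each step, we obtain $f_n\in A$ and sets $G_n$ with $\int_{G_n}\norm{f_n}>c$ and $\int_{G_n}\norm{f_k}<2^{-n}\delta$ for $k<n$. The sets $D_n=G_n\setminus\bigcup_{m>n}G_m$ are disjoint, and $\int_{D_n}\norm{f_n}>c-\delta$. Let $\varphi_n$ be restriction to $D_n$ followed by a functional norming $f_n|_{D_n}$. Lemma~\ref{L:wck} with $C=1$ gives $\wck(A)\ge c-\delta$.
\end{proof}

For projections write $P\le P'$ if $PP'=P'P=P$. Let $\mathcal P\ni0$ be a family of finite-rank contractive projections on $U$. Call it \emph{approximating} if for any $P\in\mathcal P$, finite $F\subset U$ and $\delta>0$ there is $P'\ge P$ in $\mathcal P$ with $\norm{P'u-u}<\delta$ for $u\in F$. Say that it has a \emph{lower $a$-estimate} with constant $C$ if
$$\Bigl(\sum_n\norm{P_nu-P_{n-1}u}^a\Bigr)^{1/a}\le C\norm u\qquad(u\in U)$$
whenever $P_0\le P_1\le\cdots$ belong to $\mathcal P$. The finite coordinate projections on $\ell^r(J)$ form an approximating family having a lower $r$-estimate with constant $1$.

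By a \emph{partition} we mean a finite family of disjoint sets of finite positive measure. Its \emph{averaging projection} replaces a function by its mean on each of these sets, and by $0$ elsewhere. The next lemma is the standard martingale cotype inequality.

\begin{lemma}\label{L:cotype}
For $1<r<\infty$, the averaging projections on $L^r(\mu)$ form an approximating family with a lower $\max\{r,2\}$-estimate. The constant depends only on $r$.
\end{lemma}

\begin{proof}
The family is approximating because simple functions are dense. We may, and always shall, choose $P'$ so that each set of the old partition is a union of sets of the new one.

Put $a=\max\{r,2\}$. The inequalities of Clarkson ($r\ge2$) and of Ball, Carlen and Lieb \cite{BCL} ($r\le2$) give $\eta=\eta(r)>0$ with
$$\norm{\tfrac{x+y}2}^a+\eta\norm{x-y}^a\le\tfrac12(\norm x^a+\norm y^a).$$
For $x=P_{n-1}u$ and $y=P_nu$ we have $x=P_{n-1}\frac{x+y}2$, so $\norm x\le\norm{\frac{x+y}2}$. Therefore $2\eta\norm{y-x}^a\le\norm y^a-\norm x^a$. Now sum over $n$.
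\end{proof}

For finite-dimensional subspaces $E\subset U$ and $F\subset V$ put $R(E,F)=E\otimes V+U\otimes F$. If $P,Q$ are projections onto $E,F$, this is the kernel of $(I-P)\otimes(I-Q)$, so it is closed. If $U$ and $V$ are reflexive, it is reflexive, being a quotient of $V^{\dim E}\oplus U^{\dim F}$. The next proof follows the gliding hump scheme of \cite{HK,Rod}.

\begin{prop}\label{P:lower}
Let $U,V$ be reflexive. Suppose they carry approximating families having a lower $a$-estimate and a lower $b$-estimate, with constants $C_U$ and $C_V$, where $\frac1a+\frac1b\ge1$. Then for bounded $A\subset U\pten V$,
$$\omega(A)=\inf_{E,F}\dh(A,R(E,F))\le C_UC_V\wck(A).$$
\end{prop}

\begin{proof}
Denote the infimum by $\theta(A)$. Reflexivity of $R(E,F)$ gives $\omega\le\theta$.

Let $0<c<\theta(A)$ and $P_0=Q_0=0$. Suppose $P_{n-1},Q_{n-1}$ have been chosen, with ranges $E,F$. By the Hahn--Banach theorem there are $T_n\in A$ and a form $\beta$ of norm one which vanishes on $R(E,F)$ and satisfies $\Re\beta(T_n)>c$. Choose $P_n\ge P_{n-1}$ and $Q_n\ge Q_{n-1}$ in the two families so that $\varphi_n=\beta\circ(P_n\otimes Q_n)$ still satisfies $\Re\varphi_n(T_n)>c$. Then
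$$\varphi_n(u\otimes v)=\beta\bigl((P_nu-P_{n-1}u)\otimes(Q_nv-Q_{n-1}v)\bigr).$$
By H\"older's inequality $\sum_n\abs{\varphi_n(u\otimes v)}\le C_UC_V\norm u\norm v$. Hence $\sum_n\abs{\varphi_n(T)}\le C_UC_V\norm T$ for all $T$, and Lemma~\ref{L:wck} gives $\theta(A)\le C_UC_V\wck(A)$.

In particular $\theta(W)=0$ for weakly compact $W$. So $\theta(A)\le\dh(A,W)+\theta(W)=\dh(A,W)$, that is, $\theta\le\omega$.
\end{proof}

One range of exponents escapes this argument and requires larger weakly compact sets.

\begin{prop}\label{P:large}
If $2<r<\infty$ and $1<s<\infty$, the measures coincide in $Z=\ell^r(J)\pten L^s(\nu)$.
\end{prop}

\begin{proof}
Put $U=\ell^r(J)$, $V=L^s(\nu)$ and $\sigma=s^*$. Suppose first that $r>\sigma$. A non-compact operator $U\to L^\sigma(\nu)$ would be bounded away from zero on a normalized disjointly supported sequence. This is impossible, since $L^\sigma(\nu)$ has cotype $\max\{2,\sigma\}<r$. A projective tensor product of reflexive spaces $U,V$ is reflexive if all operators $U\to V^*$ are compact \cite[Theorems 4.19 and 4.21]{Ryan}. So $Z$ is reflexive in this case. In particular $U\pten L^2(B)$ is reflexive for every measurable set $B$.

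Now let $r\le\sigma$, so that $s<2$. Fix $0<c<\omega(A)$ and $\eta>0$. We construct coordinate projections $0=P_0\le P_1\le\cdots$, averaging projections $0=Q_0\le Q_1\le\cdots$, elements $T_n\in A$ and forms $\varphi_n$. We denote by $S_n:U\to L^\sigma(\nu)$ the operator representing $\varphi_n$. Each $S_n$ will have range in $Q_n^*(L^\sigma(\nu))$.

At step $n$ let $B$ be the union of the partition defining $Q_{n-1}$, and let $\delta>0$ be small, to be specified below. The unit ball of $U\pten L^2(B)$ has a weakly compact image $W$ in $Z$. For any $t>0$, bounded subsets of the absolutely convex set $C=P_{n-1}(U)\otimes V+tW$ are relatively weakly compact. So there are $T_n\in A$ and a form $\beta$ of norm one with $\Re\beta(T_n)>c+\sup_C\abs\beta$. Then $\beta$ vanishes on $P_{n-1}(U)\otimes V$. If $t$ was taken large enough, also $\sup_W\abs\beta\le\delta$.

Choose $P_n,Q_n$ so that $\varphi_n=\beta\circ(P_n\otimes Q_n)$ satisfies $\Re\varphi_n(T_n)>c$. Since $Q_n$ acts as a contraction on $L^2(B)$, we have
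$$\norm{S_nu}_\sigma\le\norm{P_nu-P_{n-1}u},\qquad\norm{1_BS_nu}_2\le\delta\norm u.$$
Let $u\in B_U$ and $\abs{\alpha_k}\le1$. Put $y=\sum_{k<n}\alpha_kS_ku$ and $w=\alpha_nS_nu$. The function $y$ vanishes outside $B$, and $\norm y_\infty\le M$ for a constant $M$ determined by the previous steps. Let $D=B\cap\{\abs w\le\sqrt\delta\}$. Then $\nu(B\setminus D)\le\delta$. The functions $y1_D$ and $w-w1_D$ are disjoint, so
$$\norm{y+w}_\sigma\le(\norm y_\sigma^\sigma+\norm w_\sigma^\sigma)^{1/\sigma}+M\delta^{1/\sigma}+\sqrt\delta\,\nu(B)^{1/\sigma}.$$
We take $\delta$ so small that the last two terms add up to at most $2^{-n}\eta$.

By induction, and because $r\le\sigma$,
$$\Bigl\|\sum_{k\le n}\alpha_kS_ku\Bigr\|_\sigma\le\Bigl(\sum_{k\le n}\norm{P_ku-P_{k-1}u}^\sigma\Bigr)^{1/\sigma}+\eta\le1+\eta .$$
Thus $\sum_k\abs{\varphi_k(T)}\le(1+\eta)\norm T$ for $T\in Z$, and Lemma~\ref{L:wck} gives $\wck(A)\ge c/(1+\eta)$.
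\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:N}]
We have $Z=U\pten V$ with $U=X^*$ and $V=Y$.

(a) One factor contains $c_0$, so Proposition~\ref{P:c0} applies.

(b) The dual of $L^\infty$ or of $C_0(\Omega)$ is an $L^1$ space. So one factor is an $L^1$ space and the other is either reflexive or an $L^1$ space. In the latter case $Z$ is itself an $L^1$ space. In both cases Proposition~\ref{P:L1} applies.

(d) By Lemma~\ref{L:cotype} and the observation on $\ell^r(J)$, Proposition~\ref{P:lower} applies with $a=\tilde q^{\,*}$ and $b=\tilde p$. Further, $Z/R(E,F)=(X^*/E)\pten(Y/F)$ isometrically, since both spaces have the same dual norm. The latter space is $N(E_\perp,Y/F)$, and this gives the formula.

(e) If both spaces are atomic, $Z$ is reflexive by Theorem~\ref{T:HK}. Otherwise the assumptions leave two possibilities: $X$ is atomic and $q<2$, or $Y$ is atomic and $p>2$. Both are covered by Proposition~\ref{P:large}.

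(c) The `only if' part follows from (d) and (e). Conversely, in each of the three cases $Z$ contains a complemented copy of a space from Proposition~\ref{P:mixed}. Take $(s,t)=(p,q^*)$ in (c1) and $(s,t)=(q^*,p)$ in (c2). In (c3) take $(s,t)=(\max\{p,q^*\},2)$.
\end{proof}

\begin{example}\label{ex}
Let $1<p\le2\le q<\infty$ and $p<q$. In $N(L^q[0,1],L^p[0,1])$ the measures are equivalent but do not coincide.
\end{example}

\begin{proof}
Let $T_n=r_n\otimes r_n$, where $r_n$ are the Rademacher functions, and let $A=\{T_n\setsep n\in\en\}$. For finite-dimensional $E,F$ we have $\dist(T_n,R(E,F))=\dist(r_n,E)\dist(r_n,F)$. This tends to $1$, because $r_n$ is normed by the weakly null functional $r_n$. So $\omega(A)=1$ by Proposition~\ref{P:lower}.

For $j\ne k$ we have $\frac12(T_j+T_k)=f\otimes f+g\otimes g$, where $f=\frac12(r_j+r_k)$ and $g=\frac12(r_j-r_k)$. This operator has norm at most $2^{1/q-1/p}$. Each point of $\overline A^{w^*}\setminus A$ is an iterated weak$^*$ limit of such averages. Hence $\wk(A)\le2^{1/q-1/p}<1$.
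\end{proof}

\begin{prop}\label{P:chi}
For complex scalars the constant $2$ in \eqref{eq:chi} can be replaced by $2/\sqrt3$. This value is optimal for $p=q=2$.
\end{prop}

\begin{proof}
Let $\zeta=e^{i\pi/3}$, $G=P_C+\zeta(I-P_C)$ and $H=Q_D+\zeta(I-Q_D)$. These are surjective isometries, and
$$GTH-G^{-1}TH^{-1}=i\sqrt3\,(T-P_CTQ_D).$$
So $T\mapsto T-P_CTQ_D$ has norm at most $2/\sqrt3$. For suitable $C,D$ this map is as small as we wish on a given finite set, and the estimate follows.

For optimality we modify \cite[Example 3.10]{HK}. Let $A$ consist of $2e_1\otimes e_1$ and of the orthogonal projections $T_n$ onto the spans of $e_1+\sqrt2e_n$, $n\ge2$. Then $\chi(A)\le1$. If $1\notin C\cap D$, the supremum in \eqref{eq:chi} is at least $2$. Otherwise, for large $n$, the nonzero eigenvalues of the self-adjoint operator $T_n-P_CT_nQ_D$ are $(1\pm\sqrt3)/3$. Its nuclear norm is therefore $2/\sqrt3$.
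\end{proof}

\section{The case of compact operators}

The bidual of $Z=K(\ell^p(J),\ell^q(\Lambda))$ is the space of all bounded operators, and $Z^*$ is the space of nuclear operators in the opposite direction \cite[Proposition 3.1]{HK}. So on bounded sets weak$^*$ convergence is convergence of matrix entries. As $p\le q$, the norm of a block diagonal operator is the supremum of the norms of its blocks.

\begin{proof}[Proof of Theorem~\ref{T:K}(a)]
Let $J=\Lambda=\en$. Since $Z^*$ is separable, $\wk=\wck$. Fix $c>\wk(A)$. For an interval $I\subset\en$ write $T_I=P_ITP_I$.

Given $T\in A$, put $n_0=0$ and let $n_{k+1}$ be the least $n>n_k$ with $\norm{T_{(n_k,n]}}>c$. If there is no such $n$, put $n_{k+1}=\infty$ and stop. The process stops because $T$ is compact. Let $S(T)$ be the set of the finite $n_k$, and put
$$g(T)=T-\sum_kT_{(n_k,n_{k+1})},$$
where the intervals are open. Each block in this sum has norm at most $c$, so $\norm{T-g(T)}\le c$. It remains to show that $g(A)$ is relatively weakly compact.

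Take an ultrafilter on $A$, and let $T^\infty$ and $G$ be the weak$^*$ limits of $T$ and $g(T)$ along it. Let $S$ be the set of those $n$ which belong to $S(T)$ for almost all $T$. If $n<n'$ are consecutive in $S$, they are consecutive in $S(T)$ for almost all $T$. Hence $\|T^\infty_{(n,n']}\|\ge c$. As $\dist(T^\infty,Z)<c$, the set $S$ is finite.

If $\max S<i\le j$, then $S(T)\cap[i,j]=\emptyset$ for almost all $T$. So the entries $G_{ij}$ and $G_{ji}$ vanish. Thus $G$ has finite rank and belongs to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:K}(b)]
Passing to adjoints if necessary, we may assume that $\Lambda$ is uncountable. So we may assume that $J\supset\en$ and $\Lambda\supset\en\times\Gamma$, where $\Gamma\subset[0,1]$ is uncountable.

Fix $N\ge2$. A \emph{system} is a family $\mathcal F=(F_i)_{i\in I}$ of $N$-element subsets of $\Gamma$, where $I\subset\en$ is finite and possibly empty. Its \emph{mesh} is the largest of the numbers $\diam F_i$, and is $0$ if $I=\emptyset$. Put
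$$T_{\mathcal F}x=\sum_{i\in I}x_i1_{\{i\}\times F_i},\qquad A=\{T_{\mathcal F}\setsep\abs I\cdot\operatorname{mesh}\mathcal F\le1\}.$$
The norms of these operators are at most $N^{1/q}$.

An operator $T\in\overline A^{w^*}$ has entries $0$ and $1$, and its columns are disjointly supported. If some column has ones in rows $(i,a)\ne(i,b)$, then $T$ has at most $1/\abs{a-b}$ nonzero columns and is of finite rank. Otherwise $\norm T\le1$. Hence $\wk(A)\le1$. We show that $\omega(A)\ge N^{1/q}$.

Suppose that $W\subset Z$ is weakly compact and $\dh(A,W)<\delta<N^{1/q}$. Put $\eta=1-\delta N^{-1/q}$, and for $G\in W$ let
$$\sigma(G)=\{(i,a)\in\en\times\Gamma\setsep\abs{(Ge_i)(i,a)}\ge\eta\}.$$
Say that $\mathcal F$ \emph{blocks} a finite set $s\subset\en\times\Gamma$ if there is no $G\in W$ such that $\sigma(G)$ contains $s$ and meets $\{i\}\times F_i$ for each $i\in I$. If $\norm{T_{\mathcal F}-G}<\delta$, then $\sigma(G)$ meets all these sets. So no system with $T_{\mathcal F}\in A$ blocks $\emptyset$.

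Call $s$ \emph{small} if for every $m$ there is $n>m$ with the following property: for each $\rho>0$, some system with $I\subset(m,n]$ and mesh at most $\rho$ blocks $s$. Taking $\rho=1/n$, we see that $\emptyset$ is not small. If $s$ is not small, then $s\subset\sigma(G)$ for some $G\in W$, since otherwise the empty system would block $s$.

\smallskip
\emph{Claim. If $s$ is not small, then for all large $i$ there is $a\in\Gamma$ such that $s\cup\{(i,a)\}$ is not small.}

Let $m$ witness that $s$ is not small, and let $i>m$. Suppose that all the sets $s\cup\{(i,a)\}$ are small. Apply the pigeonhole principle $N$ times. We get integers $i=n_0<n_1<\dots<n_N$ and an uncountable $\Gamma'\subset\Gamma$ with this property: for all $a\in\Gamma'$, $1\le j\le N$ and $\rho>0$, some system with $I\subset(n_{j-1},n_j]$ and mesh at most $\rho$ blocks $s\cup\{(i,a)\}$.

Given $\rho>0$, choose an $N$-element set $F_i=\{a_1,\dots,a_N\}\subset\Gamma'$ of diameter at most $\rho$. For each $j$ take such a system $\mathcal F_j$ in $(n_{j-1},n_j]$ blocking $s\cup\{(i,a_j)\}$. Together $F_i,\mathcal F_1,\dots,\mathcal F_N$ form a system in $(m,n_N]$ of mesh at most $\rho$ which blocks $s$. This contradicts the choice of $m$ and proves the claim.
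\smallskip

The claim yields pairs $(i_k,a_k)$ with $i_1<i_2<\cdots$ such that each initial segment of this sequence lies in $\sigma(G)$ for some $G\in W$. By weak compactness one $G\in W$ serves for all of them. Then $\norm{Ge_{i_k}}\ge\eta$ for every $k$, which is impossible for a compact operator.
\end{proof}

\section{Spaces of continuous functions and $C^*$-algebras}

By an \emph{$n$-tree} in $C(K)$ we mean continuous functions $\varphi_t:K\to[0,1]$, indexed by the sequences $t$ in $\en$ of length $1\le\abs t\le n$, such that:
\begin{itemize}
\item each $\varphi_t$ attains the value $1$;
\item $\varphi_t\varphi_{t'}=0$ for distinct $t,t'$ of equal length;
\item $\varphi_t\varphi_{t'}=\varphi_{t'}$ if $t'$ properly extends $t$.
\end{itemize}

If $K^{(n)}\ne\emptyset$, such a tree exists. Indeed, an open set meeting $K^{(l)}$, $l\ge1$, contains infinitely many points of $K^{(l-1)}$. So it contains a sequence of disjoint open sets meeting $K^{(l-1)}$. Each of them supports a function with values in $[0,1]$ that equals $1$ on a neighbourhood of a point of $K^{(l-1)}$. We then repeat the construction inside these neighbourhoods.

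\begin{prop}\label{P:tree}
If $C(K)$ contains an $n$-tree and is isometric to a subspace of $Z$, then $\kappa(Z)\ge2n$.
\end{prop}

\begin{proof}
For $\abs t=n$ choose $x_t\in K$ with $\varphi_t(x_t)=1$, and let $\mu_t\in B_{Z^*}$ extend evaluation at $x_t$. For $0\le\abs t<n$ define recursively $\mu_t=w^*\text{-}\lim_{l\to\U}\mu_{(t,l)}$. We use Lemma~\ref{L:steps} with $N=2n$. For $1\le i\le n$ put
\begin{align*}
y_i&=\sum_{t\in I_1\times\dots\times I_i}\varphi_t,&\psi_i&=\mu_{(k_1,\dots,k_i)}-\mu_{(k_1,\dots,k_{i-1})},\\
y_{n+i}&=-\sum_{t\in I_{n+1}\times\dots\times I_{n+i}}\varphi_t,&\psi_{n+i}&=\mu_{(k_{n+1},\dots,k_{n+i-1})}-\mu_{(k_{n+1},\dots,k_{n+i})}.
\end{align*}
Each $\pm y_j$ is a sum of disjoint functions $\varphi_t$ whose indices have last entry greater than $m_{j-1}$. Since $\sum_t\int\varphi_t\,d\abs\lambda\le n\norm\lambda$ for $\lambda\in C(K)^*$, condition (i) holds. Condition (ii) holds by construction.

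The sums telescope to $\psi=\mu_{(k_1,\dots,k_n)}-\mu_{(k_{n+1},\dots,k_{2n})}$, so $\norm\psi\le2$. If $k$ interlaces $m$, then $z$ takes the value $n$ at $x_{(k_1,\dots,k_n)}$ and $-n$ at $x_{(k_{n+1},\dots,k_{2n})}$. So $\ip\psi z=2n$ and $\omega(A)\ge n$. Each set $A_j$ lies in the ball of radius $\frac12$ about one of the constants $\pm\frac12$. Hence $\wk(A)\le\frac12$.
\end{proof}

For the converse estimate assume that $K^{(n+1)}=\emptyset$. Then $K$ is scattered and zero-dimensional, and $C(K)^{**}=\ell^\infty(K)$. On bounded sets the weak$^*$ topology is that of pointwise convergence. In the next two lemmas we fix the following data:
\begin{itemize}
\item the sets $F=K^{(j)}$ and $F'=K^{(j+1)}$ for some $j<n$;
\item a bounded set $B\subset C(K)$ with $\wk(B)\le\ep$ and $\abs u\le r$ on $F'$ for all $u\in B$;
\item a number $r'>r+2\ep$.
\end{itemize}
Each $v$ in the pointwise closure $\overline B$ has distance at most $\ep$ from $C(K)$, so
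\begin{equation}\label{eq:osc}
\limsup_{y\to x}\abs{v(y)-v(x)}\le2\ep\qquad(x\in K).
\end{equation}
Put $\Gamma=\{\gamma\in F\setsep\abs{u(\gamma)}>r'\text{ for some }u\in B\}$. This is a subset of $F\setminus F'$.

The first lemma is easy when $K$ is metrizable. In general we use an exhaustion in the style of Amir and Lindenstrauss \cite{AL}. Compare also Alster's theorem that scattered Corson compacta are strong Eberlein \cite{Al}.

\begin{lemma}\label{L:pf}
There is a point-finite family $(V_\gamma)_{\gamma\in\Gamma}$ of clopen sets with $V_\gamma\cap F=\{\gamma\}$.
\end{lemma}

\begin{proof}
For a nonempty finite $S\subset K$ choose a countable $B_S\subset B$ whose restrictions to $S$ are dense among the restrictions of members of $B$. Let
$$H(S)=\{\gamma\in F\setsep\abs{u(\gamma)}>r\text{ for some }u\in B_S\}.$$
This set is countable, because each set $F\cap\{\abs u\ge r+\frac1l\}$ is closed and misses $F'$, and hence is finite. Call $D\subset K$ \emph{full} if $H(S)\subset D$ for all nonempty finite $S\subset D$. We claim that
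\begin{equation}\label{eq:full}
\overline D\cap\Gamma\subset D\quad\text{for every full }D.
\end{equation}
Let $\gamma\in\overline D\cap\Gamma$ and take $u\in B$ with $\abs{u(\gamma)}>r'$. By compactness, the pointwise closure of $\bigcup_{S\subset D}B_S$ contains a function $v$ equal to $u$ on $D$. By \eqref{eq:osc} and continuity of $u$, we get $\abs{v(\gamma)-u(\gamma)}\le2\ep$. So $\abs{v(\gamma)}>r$, and therefore $\gamma\in H(S)$ for some finite $S\subset D$. This proves \eqref{eq:full}.

For a nonempty closed $C\subset K$, let its \emph{rank} be the largest $l$ with $C\cap K^{(l)}\ne\emptyset$, and let $\operatorname{top}C$ be this intersection. It is a finite set. Put $\operatorname{top}\emptyset=\emptyset$.

We show by induction on $\abs\Delta$ that a family as in the statement exists for every $\Delta\subset\Gamma$. If $\Delta=\{\gamma_1,\gamma_2,\dots\}$ is countable, take clopen sets $O_l$ with $O_l\cap F=\{\gamma_l\}$ and use the sets $O_l\setminus\bigcup_{i<l}O_i$.

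Let now $\Delta=\{\delta_\alpha\setsep\alpha<\lambda\}$, where $\lambda$ is an uncountable cardinal. We construct an increasing chain of full sets $D_\alpha$, $\alpha<\lambda$, with $\abs{D_\alpha}\le\max\{\abs\alpha,\aleph_0\}$, and clopen neighbourhoods $N_\gamma$ of the points $\gamma\in\Gamma\cap D_\alpha$. Start with $D_0=\emptyset$ and take unions at limit ordinals.

Given $D_\alpha$, put $N^\alpha_\gamma=N_\gamma$ for $\gamma\in\Gamma\cap D_\alpha$. For $\gamma\in\Gamma\setminus D_\alpha$ use \eqref{eq:full} to choose a clopen neighbourhood $N_\gamma^\alpha$ of $\gamma$ disjoint from $D_\alpha$. Let $D_{\alpha+1}$ be the smallest full set which contains $D_\alpha\cup\{\delta_\alpha\}$ and contains $\operatorname{top}\bigcap_{\gamma\in S}N_\gamma^\alpha$ for every nonempty finite $S\subset\Gamma\cap D_{\alpha+1}$. It has the required cardinality. Put $N_\gamma=N_\gamma^\alpha$ for $\gamma\in\Gamma\cap D_{\alpha+1}$.

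Suppose that $\alpha_1<\dots<\alpha_l$, that $\gamma_i\in\Gamma\cap D_{\alpha_i+1}\setminus D_{\alpha_i}$, and that the sets $N_{\gamma_i}$ have a common point. Let $C_i=N_{\gamma_1}\cap\dots\cap N_{\gamma_i}$. Then $\operatorname{top}C_i\subset D_{\alpha_i+1}\subset D_{\alpha_{i+1}}$, and $N_{\gamma_{i+1}}$ misses the last set. So the ranks of the sets $C_i$ strictly decrease, and $l\le n+1$.

By the induction hypothesis each piece $\Delta\cap D_{\alpha+1}\setminus D_\alpha$ has a family $(V'_\gamma)$ as in the statement. Put $V_\gamma=V'_\gamma\cap N_\gamma$. A point of $K$ lies in sets $V_\gamma$ from at most $n+1$ pieces, and in finitely many from each piece.
\end{proof}

The second lemma extends the truncation argument used for $c_0(\Gamma)$ in \cite[Proposition 10.2]{KKS}.

\begin{lemma}\label{L:down}
There is a map $G:B\to C(K)$ with relatively weakly compact range such that $\abs{u-G(u)}\le r'$ on $F$ for all $u\in B$.
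\end{lemma}

\begin{proof}
Let $\rho_c$ be the radial retraction of the scalar field onto $\{\abs z\le c\}$. Put $\tau(z)=z-\rho_{r'}(z)$, and fix $R>\sup_{u\in B}\norm u$.

For $v\in\overline B$ we have $\abs v\le r$ on $F'$. By \eqref{eq:osc} the set $F\cap\{\abs v>r'\}$ has no accumulation point, so it is finite. It is also contained in $\Gamma$. Hence
$$G(v)=\rho_R\circ\sum_{\gamma\in\Gamma}\tau(v(\gamma))1_{V_\gamma}$$
is a continuous function of norm at most $R$, and it equals $\tau\circ v$ on $F$. This gives the estimate.

By point-finiteness, the value of $G(v)$ at a given point depends continuously on finitely many values of $v$. So $G(\overline B)$ is a bounded pointwise compact subset of $C(K)$, and therefore it is weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CK}]
Proposition~\ref{P:tree} gives $\kappa(C(K))\ge2n$. It also gives the last assertion, because a space containing an isomorphic copy of $C(K)$ can be renormed to contain an isometric one.

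Let $n<\infty$, let $A\subset C(K)$ be bounded, and put $\ep=\wk(A)$. The set $K^{(n)}$ is finite. So there is a finite-rank operator $G_0$ on $C(K)$ such that $f-G_0f$ vanishes on $K^{(n)}$ for all $f$. Apply Lemma~\ref{L:down} to $B=\{f-G_0f\setsep f\in A\}$ with $j=n-1$ and $r=0$. Then apply it to the set of remainders $u-G(u)$ with $j=n-2$, and continue down to $j=0$.

At each step we subtract elements of a relatively weakly compact set, so $\wk$ stays at most $\ep$. The bound $r$ grows by an amount arbitrarily close to $2\ep$. After $n$ steps we conclude that $\omega(A)\le2n\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C*}]
Suppose that $\mathfrak A$ is separable and has a chain as in the statement. Each $I_k/I_{k-1}$ is a countable $c_0$-sum of algebras $K(H_l)$ with $H_l$ separable. In particular it is separable and nuclear. By the Choi--Effros lifting theorem \cite{CE}, the quotient map $I_k\to I_k/I_{k-1}$ has a bounded linear right inverse. Hence $\mathfrak A$ is isomorphic, as a Banach space, to the direct sum of these quotients. This sum is a block diagonal, and so complemented, subspace of $K(\ell^2)$. Theorem~\ref{T:K}(a) now gives $\kappa(\mathfrak A)<\infty$.

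Conversely, let $\mathfrak A$ be any $C^*$-algebra with $\kappa(\mathfrak A)<\infty$. Then every self-adjoint $x\in\mathfrak A$ has countable spectrum. Otherwise the spectrum would contain an uncountable compact set $L\not\ni0$. Extend each $f\in C(L)$ to the real line by $f(0)=0$, affinely on the bounded gaps of $L\cup\{0\}$ and by constants on the unbounded ones. Then $f\mapsto f(x)$ embeds $C(L)$ isometrically into $\mathfrak A$, contrary to Theorem~\ref{T:CK}.

It follows by functional calculus that projections span a dense subspace of $\mathfrak A$, and of every corner of every quotient of $\mathfrak A$. Moreover, let $p\in\mathfrak A$ be a projection and let $\bar q\le\bar p$ be a projection in a quotient. Then $\bar q$ lifts to a projection $q\le p$. To see this, take a self-adjoint lift $x\in p\mathfrak Ap$ and a number $c\in(0,1)$ outside its spectrum, and put $q=1_{(c,\infty)}(x)$.

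Put $I_0=0$, and let $I_k/I_{k-1}$ be the closed ideal of $\mathfrak A/I_{k-1}$ generated by its minimal projections, that is, those with one-dimensional corner. This ideal is $*$-isomorphic to a $C^*$-algebra of compact operators (see \cite{GK}). It remains to show that $I_n=\mathfrak A$ for some $n$.

Let $p\notin I_k$ be a projection, where $k\ge1$. Its image in $\mathfrak A/I_{k-1}$ is neither zero nor minimal. So $p$ is the sum of two projections outside $I_{k-1}$, and at least one of them is outside $I_k$. Splitting that one again and repeating, we find infinitely many orthogonal projections below $p$ and outside $I_{k-1}$.

If $I_n\ne\mathfrak A$, start with a projection outside $I_n$ and apply this $n$ times. We obtain commuting projections which form an $n$-tree in a commutative subalgebra $C(K)$ of $\mathfrak A$. By Proposition~\ref{P:tree}, $2n\le\kappa(\mathfrak A)$. So $I_n=\mathfrak A$ for large $n$.
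\end{proof}

\begin{remark}
By Theorems~\ref{T:CK} and~\ref{T:C*}, the chain condition characterizes equivalence both for separable and for commutative $C^*$-algebras. By Theorem~\ref{T:K}(b) it is not sufficient in general. We do not have a characterization covering all non-separable non-commutative $C^*$-algebras. Nor have we determined the best constants in Theorem~\ref{T:N}(d).
\end{remark}

\end{document}
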